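\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dt}{\delta t}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\iot}{\int_0^t\!\!\int}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Well-posedness of variable-density Bingham flows]{Well-posedness of incompressible Bingham flows with variable density, viscosity and yield stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

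\begin{abstract}
The Bingham equations with transported density, plastic viscosity and yield stress are studied in a smooth bounded domain of dimension $d=2$ or $3$, with the no-slip condition.
Strong solutions are constructed for a H\"older continuous viscosity and for a density (without vacuum) and a yield stress that are merely bounded, so that sharp interfaces are allowed.
They exist for a short time in general, and for all time in dimension two if the viscosity is constant. Near a rest state that is strictly below yield, they are global and stop in finite time.
When the yield stress is H\"older continuous, the strain rate is bounded up to the wall.
When the viscosity and the yield stress belong to $W^{1,q}$ with $q>d$, the strong solution is the only finite-energy weak solution.
In particular, in dimension two with constant viscosity, there is exactly one weak solution for every initial velocity of finite energy.
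An example with a rough force shows that, in the uniqueness argument, this derivative of the yield stress cannot be replaced by H\"older continuity of any order less than one.
Finally, the bi-projection scheme of Chalayer, Chupin and Dubois is shown to converge without any assumption on the exact solution.
\end{abstract}

\maketitle

\section{Introduction}
Mud sliding into water, cement pushing a drilling fluid out of a well and lava of uneven composition all involve materials that flow only above a stress threshold, and whose properties vary from place to place.
Their simplest description is the Bingham model in which the density $\rho$, the plastic viscosity $\mu$ and the yield stress $\alpha$ are carried by the flow.
This paper asks whether that model determines the motion.

For a homogeneous fluid the answer is classical. Duvaut and Lions~\cite{DL} proved that weak solutions exist and that they are unique in dimension two. Kim~\cite{Kim} constructed strong solutions in dimension three.
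These results rest on monotonicity and need very little spatial regularity, about which much less is known.
Fuchs and Seregin~\cite{FS} developed the interior theory of steady flows, including the local boundedness of the strain rate.
Fukao and Kashiwabara~\cite{FK} obtained $H^2$ regularity up to the boundary for a simplified stress law, with perfect slip and a yield stress that vanishes on the wall.

With a variable density, weak solutions were constructed in~\cite{Bo,BS}.
Chalayer, Chupin and Dubois~\cite{CCD} designed a bi-projection scheme for the model with three variable coefficients.
Their error estimate is conditional: by analogy with Newtonian fluids, they assume that a regular solution exists, with a Lipschitz density in particular.
We know of no theorem giving uniqueness, or persistence of the regularity of the coefficients, when the yield stress is transported.

The Newtonian theory is well developed. For a density-dependent viscosity, unique strong solutions exist locally~\cite{CK}, and globally for small data~\cite{HW}.
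For a constant viscosity the density may be merely bounded~\cite{PZZ,DM}.
Uniqueness of planar finite-energy solutions, a question raised in~\cite{Li}, was recently proved away from vacuum by Hao, Shao, Wei and Zhang~\cite{HSWZ} in the whole plane (see also~\cite{Sk}) and by Wang~\cite{Wa} in bounded domains.
These works rely on a Lipschitz bound for the velocity, drawn from the Stokes system.
For a Bingham fluid the plastic stress is only known to be bounded, and it is not even unique in the plug regions. The Stokes estimates then stop short of a Lipschitz bound.

Our main contribution is a well-posedness theory that does without this bound.
We construct strong solutions when $\rho$ and $\alpha$ are merely bounded and $\mu$ is H\"older continuous, with no restriction on the contrasts (Theorem~\ref{thm:exist}).
Their flow is a homeomorphism, so that a drop neither breaks nor reaches the wall while the solution exists. If $\alpha$ is H\"older continuous the flow is bi-Lipschitz, and a Lipschitz density stays Lipschitz (Theorem~\ref{thm:flow}).
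The solutions are global in dimension two when $\mu$ is constant. They are also global near a rest state strictly below yield, to which class of states they return in finite time (Theorem~\ref{thm:stop}).
If $\mu$ and $\alpha$ lie initially in $W^{1,q}$ with $q>d$, every weak solution coincides with the strong one (Theorem~\ref{thm:unique}).
In dimension two with constant viscosity this holds for every initial velocity of finite energy. This extends both the uniqueness theorem of Duvaut and Lions and that of~\cite{Wa}, which is the case $\alpha=0$.
For the rough forces allowed by Duvaut and Lions, uniqueness fails for H\"older continuous yield stresses of any order less than one (Theorem~\ref{thm:counter}).
Lastly, the bi-projection scheme converges for all bounded data (Theorem~\ref{thm:scheme}).

Two points make this possible.
First, the stretching of material lines involves only the symmetric part of the velocity gradient, and this part can be bounded up to the wall (Theorem~\ref{thm:steady}).
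The bound comes from the linearization at infinity of Chipot and Evans~\cite{CE}: where the strain rate is large, the plastic stress is nearly constant.
Second, the equation can be differentiated along trajectories although the plastic stress cannot. One part of the resulting term has a sign, and the other is a time derivative up to harmless terms.
We carry this out on a scheme of characteristics in the style of Pironneau~\cite{Pi}, in which the plastic dissipation is averaged over small material cells.
Several other tools come from the Newtonian literature: estimates on the material derivative~\cite{Ho,De} with time weights~\cite{PZZ}, the Jacobian structure of the pressure terms~\cite{De,Wa}, the relative energy method~\cite{CSV}, and the treatment of the initial time in~\cite{HSWZ}.

Section 2 presents the model and Section 3 the tools. The steady problem is treated in Section 4. The Lagrangian scheme is defined in Section 5 and its stability is proved in Section 6. Existence and regularity follow in Section 7, and uniqueness in Section 8. Section 9 deals with the bi-projection scheme, and Section 10 lists what remains open.

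\section{The model of a Bingham mixture}

\subsection{The mathematical model}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with smooth boundary.
We write $(\nabla u)_{ij}=\partial_ju_i$, and $Du$ is the symmetric part of $\nabla u$.
Matrices carry the norm $|A|^2=A:A$, and $\Lambda$ is the set of symmetric trace-free matrices of norm at most one. The equations are
\begin{equation}\label{model}
\begin{cases}
\partial_tc+u\cdot\nabla c=0\quad\text{for } c=\rho,\mu,\alpha,\\
\rho(\partial_tu+u\cdot\nabla u)+\nabla p=\Div(2\mu Du+\tau)+\rho f,\qquad \Div u=0,\\
\tau\in\alpha\Lambda,\qquad \tau:Du=\alpha|Du|,
\end{cases}
\end{equation}
with $u=0$ on $\partial\Omega$. The last line says that $\tau=\alpha Du/|Du|$ where the fluid deforms and $|\tau|\le\alpha$ elsewhere.
Except in Section~\ref{sec:counter}, the force $f$ is bounded and Lipschitz on $[0,\infty)\times\Ob$. The initial coefficients are measurable and satisfy
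\begin{equation}\label{data}
0<\rho_1\le\rho_0\le\rho_2,\qquad 0<\mu_1\le\mu_0\le\mu_2,\qquad 0\le\alpha_0\le\alpha_2 .
\end{equation}
The yield stress may vanish, so that one phase may be Newtonian.
When $\mu_0$ and $\alpha_0$ are functions of $\rho_0$, \eqref{model} is the model of~\cite{CCD}, up to a factor $\sqrt2$ in $\alpha$ due to the choice of norm.

\subsection{Weak and strong solutions}
Let $\cV$ be the space of smooth divergence-free fields with compact support in $\Omega$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We always take $u_0\in H$. Integrals without a domain are over $\Omega$.

\begin{definition}
A \emph{weak solution} on $[0,T]$ consists of $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$, bounded functions $\rho,\mu,\alpha$ and a measurable field $\tau\in\alpha\Lambda$ such that, for almost every $t$, for $c=\rho,\mu,\alpha$, and for all $\varphi\in C^\infty(\Ob)$ and $\phi\in\cV$,
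\begin{gather}
\int c(t)\varphi=\int c_0\varphi+\iot c\,u\cdot\nabla\varphi,\label{W1}\\
\int(\rho u)(t)\cdot\phi=\int\rho_0u_0\cdot\phi+\iot\big[(\rho u\otimes u-2\mu Du-\tau):\nabla\phi+\rho f\cdot\phi\big],\label{W2}\\
\frac12\int(\rho|u|^2)(t)+\iot\big[2\mu|Du|^2+\alpha|Du|\big]\le\frac12\int\rho_0|u_0|^2+\iot\rho f\cdot u.\label{W3}
\end{gather}
\end{definition}
The relation $\tau:Du=\alpha|Du|$ is imposed only through~\eqref{W3}. The class therefore contains every distributional solution of~\eqref{model} that satisfies the energy inequality. Uniqueness always refers to $(\rho,\mu,\alpha,u)$.

\begin{definition}
A weak solution is \emph{strong with weight} $\kappa\in\{0,\frac12\}$ if $\mu(t)$ is bounded in some H\"older space, if
\begin{equation}\label{loc}
u\in L^\infty(s,T;V),\qquad \partial_tu\in L^2(s,T;L^2)\qquad\text{for all } s>0,
\end{equation}
and if the acceleration $a=\partial_tu+u\cdot\nabla u$ and the velocity satisfy
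\[
t^\kappa u\in L^\infty(0,T;V),\quad t^\kappa a\in L^2(0,T;L^2),\quad t^{\kappa+1/2}a\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0).
\]
The weight $\frac12$ is used only when $d=2$ and $\mu_0$ is constant.
\end{definition}
By Lemma~\ref{lem:rel} below, a strong solution satisfies the constitutive law almost everywhere.

\section{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $[\cdot]_\beta$ for the H\"older seminorm on $\Ob$. Fields in $H^1_0$ are extended by zero, and satisfy Korn's inequality $\|\nabla v\|^2\le2\|Dv\|^2$. With $R=\operatorname{diam}\Omega$, we set
\[
[v]_{LL}=\sup_{x\ne y\in\Ob}\frac{|v(x)-v(y)|}{|x-y|\log(eR/|x-y|)} .
\]
Constants $C$ may depend on $\Omega$, $f$ and the bounds in~\eqref{data}. We use four known results.

\step{Transport}~\cite{DiL}. A field $u\in L^2(0,T;V)$ has a measure-preserving flow $X(t)$, whose trajectories are integral curves of $u$ for almost every starting point. The only bounded solution of~\eqref{W1} is given by $c(t)\circ X(t)=c_0$. It is the limit of the solutions obtained by mollifying $u$.

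\step{Composition.} If $X,Y:\Omega\to\Omega$ preserve the measure, $1<s<\infty$ and $\frac1p=\frac1r+\frac1s\le1$, then
\begin{equation}\label{comp}
\|\psi\circ X-\psi\circ Y\|_p\le C\|X-Y\|_r\|\psi\|_{W^{1,s}} .
\end{equation}
Indeed, after extension to $\R^d$, $|\psi(x)-\psi(y)|/|x-y|$ is bounded by a constant times the sum of the maximal functions of $\nabla\psi$ at $x$ and $y$; see~\cite{CDL}, where this is used for flows.

\step{The Stokes system}~\cite{GM,CD,DK,Ga}. Let $\mu_1\le\mu\le\mu_2$ and $\mu\in C^\beta(\Ob)$ with $0<\beta\le\frac14$. Let $(w,\pi)\in V\times L^2$, with $\int\pi=0$, solve
\begin{equation}\label{stokes}
\int\big[2\mu Dw:D\phi-\pi\Div\phi\big]=\int\big[F\cdot\phi+G:\nabla\phi\big]\qquad\text{for all }\phi\in H^1_0 .
\end{equation}
The $L^p$ and Schauder estimates, with constants depending on $\beta$ and $[\mu]_\beta$, are
\begin{gather}
\|\nabla w\|_p+\|\pi\|_p\le C(\|F\|+\|G\|_p),\qquad 2\le p\le6,\label{S1}\\
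\|\nabla w\|_{C^\beta}\le C(\|F\|_4+\|G\|_{C^\beta}).\label{S2}
\end{gather}
If $F=0$ and $G$ vanishes in $\Omega\cap B(x,r)$, with $x\in\Omega$ and $r\le R$, the local Schauder estimate gives
\begin{equation}\label{S3}
[\nabla w]_{C^\beta(\Omega\cap B(x,r/2))}\le Cr^{-\beta-d/2}\|G\| .
\end{equation}
(On $V\times H_0^1$ the bilinear form equals $\int[2(\mu-\mu_1)Dw:D\phi+\mu_1\nabla w:\nabla\phi]$, which is strongly elliptic as these references require.) If $\mu$ is constant and $G=0$, then
\begin{equation}\label{S4}
\|w\|_{W^{2,p}}+\|\pi\|_{W^{1,p}}\le C\|F\|_p,\qquad p=2,4.
\end{equation}

\step{Jacobians}~\cite{CLMS}. For $v,w\in H^1_0$ let $\cN(\pi;v,w)=\int\pi\,[\tr(\nabla v\nabla w)-\Div v\Div w]$. If $d=2$ the bracket is a sum of two Jacobians, and
\begin{equation}\label{wente}
|\cN(\pi;v,w)|\le C\|\pi\|_{H^1}\|\nabla v\|\|\nabla w\| .
\end{equation}

\begin{lemma}[Relative energy]\label{lem:rel}
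Consider a weak solution and a field $v\in L^2(0,T;V)$ that satisfies~\eqref{loc} and tends to $u_0$ in $L^2$ as $t\to0$. With $w=u-v$ we have, for almost every $t$,
\begin{multline}\label{rel}
\frac12\int(\rho|w|^2)(t)+\iot\big[2\mu Du:Dw+\alpha|Du|-\tau:Dv\big]\\
\le\lim_{s\to0}\int_s^t\!\!\int\rho(f-\partial_tv-u\cdot\nabla v)\cdot w .
\end{multline}
If $u$ itself satisfies~\eqref{loc}, then $u(t)\to u_0$ in $L^2$, $\tau:Du=\alpha|Du|$ almost everywhere, \eqref{W3} is an equality, and for almost every $t$
\begin{equation}\label{frozen}
\int(2\mu Du+\tau):D\phi=\int\rho(f-a)\cdot\phi\qquad\text{for all }\phi\in V.
\end{equation}
\end{lemma}
\begin{proof}
Expanding $\int\rho(s)|u(s)-u_0|^2$ and using \eqref{W1}--\eqref{W3} shows that $u(s)\to u_0$ in $L^2$ as $s\to0$ outside a null set.
By~\eqref{loc} and mollification in time, on $(s,t)$ we may test~\eqref{W2} with $v$ and the equation for $\rho$ with $|v|^2/2$.
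Subtract the first identity from~\eqref{W3}, add the second, and let $s\to0$. This gives~\eqref{rel}, with the same gap between the two sides as in~\eqref{W3}.
For $v=u$ this gap equals $\iot(\tau:Du-\alpha|Du|)\le0$, so both the gap and the integrand vanish.
Finally, \eqref{frozen} follows from~\eqref{W2} and the equation for $\rho$ tested with $u\cdot\phi$.
\end{proof}

The next lemma is the compactness argument of Lions~\cite{Li}. We write $\PP$ for the orthogonal projection onto $H$.

\begin{lemma}[Compactness]\label{lem:cpt}
Let $\rho_m,\mu_m,\alpha_m$ obey the bounds~\eqref{data}, and let $\tau_m\in\alpha_m\Lambda$. Let $u_m$ be bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$, with $u_m-\PP u_m\to0$ in $L^2(0,T;L^2)$. Suppose that the following hold for each test function, up to errors that tend to zero uniformly in $t$:
\begin{itemize}
\item[(i)] identity \eqref{W1} and $\|c_m(t)\|\le\|c_0\|$, for $c=\rho,\mu,\alpha$;
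\item[(ii)] identity \eqref{W2};
\item[(iii)] inequality \eqref{W3} with $\alpha_m\lambda:Du_m$ in place of $\alpha_m|Du_m|$, for each smooth $\lambda:[0,T]\times\Ob\to\Lambda$.
\end{itemize}
Then a subsequence of $(\rho_m,\mu_m,\alpha_m,u_m)$ converges in $L^2(0,T;L^2)$ to a weak solution. If \eqref{W3} is an equality for the limit, then $u_m\to u$ in $L^2(0,T';H^1)$ for all $T'<T$.
If $(\mu_m,\alpha_m)$ and $(\mu_0,\alpha_0)$ are given by one continuous function of $\rho_m$ and $\rho_0$, then \textup{(i)} is needed only for $c=\rho$.
\end{lemma}
\begin{proof}
Extract weak limits $u$ and $\tau$. By (i) and the Arzel\`a--Ascoli argument, $c_m(t)\rightharpoonup c(t)$ in $L^2$ for all $t$ along a subsequence. Hence $c_m\to c$ in $L^2(0,T;H^{-1})$, and $c$ solves~\eqref{W1}. Thus $\|c(t)\|=\|c_0\|$, and by (i) the convergence is strong. In the situation of the last sentence, $\mu_m$ and $\alpha_m$ converge with $\rho_m$, and their limits are transported.

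In the same way (ii) gives $\PP(\rho_mu_m)\to\PP(\rho u)$ in $L^2(0,T;H^{-1})$. Therefore
\[
\int_0^T\!\!\int\rho_m|u_m|^2=\int_0^T\!\!\int\PP(\rho_mu_m)\cdot u_m+o(1)\longrightarrow\int_0^T\!\!\int\rho|u|^2,
\]
and $u_m\to u$ strongly. This yields~\eqref{W2}, and $\tau\in\alpha\Lambda$ by convexity.
We obtain~\eqref{W3} by passing to the lower limit in (iii) and taking the supremum over $\lambda$.
If \eqref{W3} is an equality, the same step shows that the norm of $\sqrt{\mu_m}Du_m$ in $L^2(0,t;L^2)$ converges to that of its weak limit $\sqrt\mu Du$, for almost every $t$. Korn's inequality concludes.
\end{proof}

\section{The steady problem}
At a fixed time, \eqref{frozen} is a steady Bingham problem. We show that its strain rate exceeds that of the Newtonian flow with the same force by at most a logarithm.

\begin{theorem}\label{thm:steady}
Let $\mu$ be as in~\eqref{stokes}, $F\in L^4$, $0\le\alpha\le\alpha_2$ and $\tau\in\alpha\Lambda$. Let $u'$ and $u''$ solve~\eqref{stokes} with data $(F,0)$ and $(0,-\tau)$, and let $u=u'+u''$. Then $[u'']_{LL}\le C$. If moreover $\tau:Du=\alpha|Du|$ and $\alpha\in C^\beta(\Ob)$, then
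\[
\|Du\|_\infty\le\|Du'\|_\infty+C\log\big(e+\|F\|_4+[\alpha]_\beta\big).
\]
The constant depends only on $\Omega,\mu_1,\mu_2,\alpha_2,\beta$ and $[\mu]_\beta$.
\end{theorem}
\begin{proof}
Fix $x\in\Omega$ and set $\Omega_k=\Omega\cap B(x,2^{-k}R)$, so that $\Omega_0=\Omega$ and $|\Omega_k|$ is comparable to $2^{-kd}$. Let $\langle g\rangle_k$ be the root mean square of $g$ on $\Omega_k$. Let $B_k$ be the mean of $\nabla u''$ on $\Omega_k$, and $\omega_k=\langle\nabla u''-B_k\rangle_k$. Then $B_0=0$ and $|B_{k+1}-B_k|\le C\omega_k$.

\step{Step 1: A linear estimate.} For every constant matrix $\tau_*$,
\begin{equation}\label{osc}
\omega_k\le C\sum_{j=0}^k2^{-\beta(k-j)}\langle\tau-\tau_*\rangle_j .
\end{equation}
Indeed, subtracting $\tau_*$ from $\tau$ does not change $u''$. Split $\tau-\tau_*$ into its restrictions to $\Omega_j\setminus\Omega_{j+1}$, $j<k$, and to $\Omega_k$, and write accordingly $u''=\sum_{j\le k}w_j$.
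For $j\ge k-1$ the contribution of $w_j$ is bounded by~\eqref{S1} with $p=2$. For $j\le k-2$ the datum of $w_j$ vanishes in $\Omega_{j+1}$, and we use~\eqref{S3}.

With $\tau_*=0$ we get $\omega_k\le C$ and $|B_k|\le Ck$. So the mean of $|\nabla u''|$ over any ball of radius $r\le R$ is at most $C\log(eR/r)$. Poincar\'e's inequality, summed over dyadic balls, gives $[u'']_{LL}\le C$.

\step{Step 2: Large strain rates.} For every symmetric matrix $S\ne0$, the constitutive law implies
\[
\big|\tau-\alpha S/|S|\big|\le2\alpha_2|Du-S|/|S|\qquad\text{a.e.}
\]
Where $Du\ne0$ this is the usual bound for a difference of unit vectors, and where $Du=0$ the right-hand side is $2\alpha_2$.

Let $S_k$ be the sum of $Du'(x)$ and the symmetric part of $B_k$, and let $Q=[\nabla u']_\beta+[\alpha]_\beta$.
For $j\le k$ we have $\langle Du-S_k\rangle_j\le CQ2^{-\beta j}+C\sum_{i=j}^k\omega_i$. Suppose that $|S_k|\ge K$ for some $K\ge1$. Choosing $\tau_*=\alpha(x)S_k/|S_k|$ in~\eqref{osc} gives
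\begin{equation}\label{decay}
\omega_k\le C_1Q(k+1)2^{-\beta k}+\frac{C_1}{K}\sum_{i=0}^k2^{-\beta(k-i)}\omega_i ,
\end{equation}
where $C_1\ge1$ does not depend on $K$. We fix $K=2C_1/(1-2^{-\beta/2})$.

\step{Step 3: Iteration.} Let $k_0\ge0$ be the least integer with $Q2^{-\beta k_0/2}\le1$, and let $n\ge k_0$. Let $m$ be the largest index in $[k_0,n]$ such that $m=k_0$ or $|S_m|<K$. Set $Z=\max_{k\le n}2^{\beta(k-m)/2}\omega_k$.
The terms with $k\le m$ are bounded by Step 1. For $m<k\le n$, \eqref{decay} applies and gives $2^{\beta(k-m)/2}\omega_k\le C+Z/2$. Hence $Z\le C$, and
\[
|S_n|\le|S_m|+C\sum_{k=m}^{n}\omega_k\le\|Du'\|_\infty+C(1+k_0).
\]
For almost every $x$ we have $S_n\to Du(x)$. Since $k_0\le C\log(e+Q)$, the result follows from~\eqref{S2}.
\end{proof}

\section{A Lagrangian scheme}

\subsection{The temporal discretization}
Let $u_0\in V$, $h=T/N$ and $t_n=nh$. We choose $u^0\in\cV$ and finitely many smooth functions $\alpha_i^0\ge0$, all depending on $h$, with $\sum_i\alpha^0_i\le\alpha_2$.
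As $h\to0$, we require that $u^0\to u_0$ in $V$, that $\sum_i\alpha^0_i\to\alpha_0$ in $L^2$, and that the largest diameter of the supports of the $\alpha_i^0$ tend to zero.
Mollification and a partition of unity provide such data. By letting them converge slowly enough, we also have for small $h$
\begin{equation}\label{slow}
\|\nabla u^0\|_\infty+\sum_i\|\alpha_i^0\|_{C^{0,1}(\Ob)}\le h^{-1/4}.
\end{equation}
We set $\rho^0=\rho_0$, $\mu^0=\mu_0$, $f^n=f(t_n)$ and $L^n=\nabla u^n$. Suppose that level $n$ is known and that
\begin{equation}\label{cfl}
h\|L^n\|_\infty\le\tfrac12 .
\end{equation}
Then $\Phi_n=\id+hu^n$ is a bi-Lipschitz map of $\R^d$ that fixes the complement of $\Omega$, so it maps $\Omega$ onto itself. We define
\[
c^{n+1}=c^n\circ\Phi_n^{-1}\quad(c=\rho,\mu,\alpha_i),\qquad \tilde u^n=u^n\circ\Phi_n^{-1},\qquad X^{n+1}=\Phi_n\circ\dots\circ\Phi_0 .
\]
With the discrete dissipation potential
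\[
E^n(v)=\int\mu^n|Dv|^2+\sum_i\Big|\int\alpha_i^nDv\Big|,
\]
we let $u^{n+1}$ be the minimizer over $V$ of $E^{n+1}(v)+\int\rho^{n+1}\big(\frac1{2h}|v-\tilde u^n|^2-f^{n+1}\cdot v\big)$, and we set $a^{n+1}=(u^{n+1}-\tilde u^n)/h$.

For $n\ge1$ the optimality condition gives a pressure $p^n$ of mean zero and constant matrices $\Sigma_i^n\in\Lambda$, with $\Sigma^n_i:\int\alpha_i^nDu^n=|\int\alpha_i^nDu^n|$, such that
\begin{equation}\label{EL}
\int\big[\rho^n(a^n-f^n)\cdot\phi+S^n:\nabla\phi-p^n\Div\phi\big]=0\qquad\text{for all }\phi\in H^1_0 .
\end{equation}
Here $S^n=2\mu^nDu^n+\tau^n$ and $\tau^n=\sum_i\alpha_i^n\Sigma_i^n$. The point of the averaging is that $\tau^n$ is as regular as the $\alpha_i^n$, while monotonicity and the bound $|\tau^n|\le\alpha^n:=\sum_i\alpha^n_i$ are kept.

\subsection{Discrete energy inequalities}
Fix $n$. We drop the index from quantities at level $n$. A bar denotes a quantity at level $n+1$ composed with $\Phi_n$; for instance $\bar L=L^{n+1}\circ\Phi_n$ and $\bar u=u+h\bar a$.
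By~\eqref{cfl}, this composition changes $L^p$ and $W^{1,p}$ norms by bounded factors. We set $\ell=1+|L|+|\bar L|$ and
\begin{gather*}
K^n=\frac12\int\rho^n|u^n|^2,\qquad y_n=1+E^n(u^n),\qquad P_n=\int p^{n+1}\Div a^{n+1},\\
\cF^n=\frac12\int\rho^n|a^n|^2+\int(\tau^n-p^nI):(L^n)^2 .
\end{gather*}
Note that $y_n$ is comparable to $1+\|L^n\|^2$.

\begin{proposition}\label{prop:three}
Under~\eqref{cfl} we have
\begin{gather}
K^{n+1}-K^n+h\int S^{n+1}:L^{n+1}\le h\int\rho^{n+1}f^{n+1}\cdot u^{n+1}+Ch^2\int|L|^2|u|^2,\label{D0}\\
y_{n+1}-y_n+\frac{\rho_1}2h\|a^{n+1}\|^2\le Ch+Ch\int\ell|L|^2+hP_n,\label{D1}
\end{gather}
and, if $n\ge1$,
\begin{equation}\label{D2}
\cF^{n+1}-\cF^n+\mu_1h\|\nabla\bar a\|^2\le Ch\int\big[\ell^2|\nabla\bar a|+\ell^3+\ell|\bar a|^2+(\ell+|u|)|\bar a|\big]+\cR_n .
\end{equation}
The pressure terms satisfy
\begin{equation}\label{P3}
|P_n|\le C\int|\bar p||L|^2,\qquad|\cR_n|\le Ch\int(|p|+|\bar p|)\big(\ell|\nabla\bar a|+\ell^3\big).
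\end{equation}
If $d=2$, then
\begin{equation}\label{P2}
P_n=\cN(p^{n+1};\tilde u,\tilde u),\qquad \cR_n=-h\,\cN(p^{n+1};a^{n+1},u^{n+1}+\tilde u)-h\,\cN(p;\bar a,u).
\end{equation}
\end{proposition}
\begin{proof}
Let $J=\det(I+hL)$ and $M=J(I+hL)^{-1}$. Since $\tr L=0$ and $h|L|\le\frac12$,
\begin{equation}\label{JM}
J=1+O(h^2|L|^2),\qquad M=I-hL+O(h^2|L|^2).
\end{equation}
In particular $J-1$ and $M-I$ are $O(h|L|)$. The chain rule gives $\nabla\bar u=\bar L(I+hL)$, so that
\begin{equation}\label{kin}
\nabla\bar a=\frac{\bar L-L}h+\bar LL,\qquad h\nabla\bar a\,M=J\bar L-LM .
\end{equation}
Testing~\eqref{EL} at level $n+1$ with $a^{n+1}$ and changing variables, we find
\begin{equation}\label{pull}
\int J\rho(\bar a-\bar f)\cdot\bar a+\int\bar S:\nabla\bar a\,M=P_n=-\frac1h\int\bar p\tr(LM).
\end{equation}

\step{Step 1.} For~\eqref{D0}, test~\eqref{EL} at level $n+1$ with $hu^{n+1}$ and use $\int\rho^{n+1}|\tilde u|^2=\int J\rho|u|^2$.

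\step{Step 2.} By~\eqref{kin},
\[
h\int\bar S:\nabla\bar a\,M=\int J\bar S:(\bar L-L)+\int\bar S:L(JI-M).
\]
By convexity, the first term on the right is at least $E^{n+1}(u^{n+1})-\int J\mu|Du|^2-\sum_i|\int J\alpha_iDu|$. Replacing $J$ by $1$ here costs at most $Ch\int\ell|L|^2$, and the second term obeys the same bound. Inserting this in~\eqref{pull} gives~\eqref{D1}.

\step{Step 3.} Subtract from~\eqref{pull} equation~\eqref{EL} at level $n$ tested with $\bar a$. As $\Div\bar a=\tr(\bar LL)$ by~\eqref{kin}, we get
\begin{multline}\label{diff}
\int\rho(J\bar a-a)\cdot\bar a+\int(\bar S-S):\nabla\bar a\\
=\int\rho(J\bar f-f)\cdot\bar a-\int\bar S:\nabla\bar a(M-I)+P_n-\int p\tr(\bar LL).
\end{multline}
Call a term admissible if it is bounded by the first term on the right of~\eqref{D2}. The first two terms on the right of~\eqref{diff} are admissible. Up to an admissible term, the first term on the left is at least $\frac12\int J\rho|\bar a|^2-\frac12\int\rho|a|^2$.

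By~\eqref{kin}, the viscous part of $\bar S-S$ is $2h\mu$ times the symmetric part of $\nabla\bar a-\bar LL$. By Korn's inequality it contributes at least $\mu_1h\|\nabla\bar a\|^2$, up to an admissible term.

The plastic part is $h^{-1}\int(\bar\tau-\tau):(\bar L-L)+\int(\bar\tau-\tau):\bar LL$. The first integral is nonnegative up to an admissible term, by~\eqref{JM} and
\[
\int(\bar\tau-\tau):(J\bar L-L)=\sum_i(\Sigma_i^{n+1}-\Sigma_i^n):\Big(\int\alpha_i^{n+1}Du^{n+1}-\int\alpha_i^nDu^n\Big)\ge0 .
\]
In the second integral $\bar\tau-\tau$ need not be small. However, $|\bar L-L|\le h(|\nabla\bar a|+\ell^2)$ and
\[
(\bar\tau-\tau):\bar LL=\bar\tau:\bar L^2-\tau:L^2-\bar\tau:\bar L(\bar L-L)-\tau:(\bar L-L)L .
\]
So this integral is the increment of $\int\tau^n:(L^n)^2$, up to an admissible term. This proves~\eqref{D2} with
\[
\cR_n=\Big(P_n-\int J\bar p\tr\bar L^2\Big)-\int p\tr\big((\bar L-L)L\big).
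\]
By~\eqref{JM} and~\eqref{pull}, $P_n=\int\bar p\tr L^2+O(h\int|\bar p||L|^3)$, and~\eqref{P3} follows.

\step{Step 4.} Let $d=2$. Then $M=I-hL$, $L^2=-(\det L)I$ and $(\det\nabla\tilde u)\circ\Phi_n=J^{-1}\det L$. Hence
\[
P_n=-2\int\bar p\det L=-2\int p^{n+1}\det\nabla\tilde u=\cN(p^{n+1};\tilde u,\tilde u).
\]
Also $\int J\bar p\tr\bar L^2=\cN(p^{n+1};u^{n+1},u^{n+1})$. Finally $\tr(\bar LL^2)=0$, so $\tr((\bar L-L)L)=h\tr(\nabla\bar a\,L)$. Since $\cN$ is symmetric in its last two arguments, we obtain~\eqref{P2}.
\end{proof}

\section{Stability analysis}
We treat two cases together.
\begin{itemize}
\item[(A)] $\mu_0\in C^\gamma(\Ob)$ for some $\gamma\in(0,1)$, and $T\le1$ is small enough in terms of $\Omega$, $f$, the bounds~\eqref{data}, $\gamma$, $[\mu_0]_\gamma$ and an upper bound for $\|\nabla u_0\|$.
\item[(B)] $d=2$, $\mu_0$ is constant and $T$ is arbitrary.
\end{itemize}
Let $A_n=1+\|a^n\|$ for $n\ge1$, and $A_0=h^{-1/4}$.

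\begin{theorem}\label{thm:stab}
In cases \textup{(A)} and \textup{(B)}, for small $h$, condition~\eqref{cfl} holds for all $n\le N$. The maps $X^n$ and their inverses are bounded in a H\"older space, and
\begin{gather}
\max_{n\ge0}y_n+\sum_{n\ge0}hA_n^2\le C,\qquad\|L^n\|_6\le CA_n,\label{B1}\\
\max_{n\ge1}t_nA_n^2+\sum_{n\ge1}ht_n\|\nabla a^n\|^2\le C.\label{B2}
\end{gather}
These bounds depend only on the quantities listed in \textup{(A)} and, in case \textup{(B)}, on $T$. In case \textup{(B)}, with a constant $C_*$ that depends on $u_0$ only through a bound for $\|u_0\|$,
\begin{equation}\label{B3}
\max_{n\ge1}\big(t_ny_n+t_n^2A_n^2\big)+\sum_{n\ge1}h\big(t_nA_n^2+t_n^2\|\nabla a^n\|^2\big)\le C_* .
\end{equation}
\end{theorem}
\begin{proof}
We argue by induction. Let $\Theta_n=\sum_{k\le n}h[u^k]_{LL}$. Suppose that $n<N$ and that~\eqref{cfl} holds up to level $n$, so that level $n+1$ is defined. Suppose also that
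\begin{equation}\label{ind}
\Theta_n\le1\ \text{ in case (A)},\qquad\max_{k\le n}y_k+\sum_{k\le n}hA_k^2\le h^{-1/4}\ \text{ in case (B)}.
\end{equation}
For $n=0$ and small $h$, this follows from the choice of $u^0$. We prove the estimates up to level $n+1$ and then recover these hypotheses. Below, $c$ denotes a small positive constant.

\step{Step 1: The discrete flow.} For two distinct points $x,x'$, set $z_k=\log(eR/|X^k(x)-X^k(x')|)\ge1$, with $X^0=\id$. One step multiplies the distance by a factor $1+s$ with $|s|\le\min(\frac12,h[u^k]_{LL}z_k)$. Hence $z_k\le2z_{k+1}$ and
\[
|z_{k+1}-z_k|\le4h[u^k]_{LL}\min(z_k,z_{k+1}).
\]
Thus $e^{-4\Theta_n}z_0\le z_k\le e^{4\Theta_n}z_0$ for $k\le n+1$. This says that $X^k$ and its inverse are H\"older continuous with exponent $e^{-4\Theta_n}$.
In case (A), $\mu^k$ is therefore bounded in $C^\beta$ with $\beta=\gamma e^{-4}$. In case (B) it is constant. In both cases~\eqref{EL} and~\eqref{S1} give
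\begin{equation}\label{L6}
\|L^k\|_6+\|p^k\|_6\le CA_k,\qquad k\le n+1 .
\end{equation}
For $k=0$ we set $p^0=0$ and use~\eqref{slow}.

\step{Step 2: Proof of~\eqref{B1} in case \textup{(A)}.} Interpolation gives $\|L^k\|_{12/5}^2\le Cy_k^{3/4}A_k^{1/2}$. By~\eqref{P3} and~\eqref{L6}, the right-hand side of~\eqref{D1} is at most $Ch(A_k+A_{k+1})^{3/2}y_k^{3/4}$. Young's inequality yields
\[
y_{k+1}-y_k+4chA_{k+1}^2\le chA_k^2+Chy_k^3 .
\]
Since $hA_0^2\le1$, summation gives $y_m+3c\sum_{k=1}^mhA_k^2\le y_0+c+C\sum_{k<m}hy_k^3$. For small $T$ this implies $y_m\le2(y_0+c)$ for all $m\le n+1$, and~\eqref{B1} follows.

\step{Step 3: Proof of~\eqref{B1} in case \textup{(B)}.} Split $(u^k,p^k)$ as in Theorem~\ref{thm:steady}. By~\eqref{S4}, the first part is bounded by $CA_k$ in $H^2\times H^1$. By~\eqref{S1}, the second is bounded in $W^{1,4}\times L^4$. Ladyzhenskaya's inequality and~\eqref{wente} give
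\begin{equation}\label{2d}
\|L^k\|_4^4\le Cy_kA_k^2,\qquad|\cN(p^k;v,w)|\le C\|\nabla v\|\big(A_k\|\nabla w\|+\|\nabla w\|_4\big).
\end{equation}
For $k=0$ the first bound follows from~\eqref{slow}. Then \eqref{D1} and~\eqref{P2} give
\begin{equation}\label{gr}
y_{k+1}-y_k+4chA_{k+1}^2\le chA_k^2+b_k(y_k+y_{k+1}),\qquad b_k=Chy_k .
\end{equation}
The last term of~\eqref{D0} is at most $Ch^2A_k^2y_k$, and by~\eqref{ind} these terms sum to $O(h^{1/2})$. So~\eqref{D0} gives $\sum_{k\le n+1}hy_k\le C_*$. Thus $\sum b_k\le C_*$, and $b_k\le\frac12$ for $k\le n$ by~\eqref{ind}. The discrete Gronwall lemma applied to~\eqref{gr} now gives~\eqref{B1}.

Multiply~\eqref{gr} by $t_{k+1}$ instead, and use $t_{k+1}y_k=t_ky_k+hy_k$, $hy_0\le1$, and $t_{k+1}\le2t_k$ for $k\ge1$. The same lemma gives
\begin{equation}\label{B3a}
\max_kt_ky_k+\sum_kht_kA_k^2\le C_* .
\end{equation}

\step{Step 4: Proof of~\eqref{B2}.} Consider~\eqref{D2} at level $k\ge1$, and let $A=A_k+A_{k+1}$. By~\eqref{B1}, $\|\ell\|\le C$. With~\eqref{L6} this gives $\|\ell\|_3\le CA^{1/2}$ and $\|\ell\|_{18/5}^3\le CA^2$. By H\"older's and Sobolev's inequalities,
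\[
\int(\ell+|p|+|\bar p|)\,\ell|\nabla\bar a|+\int\ell|\bar a|^2\le CA^{3/2}\|\nabla\bar a\|,\qquad\int(1+|p|+|\bar p|)\,\ell^3\le CA^3 .
\]
Also $\int(\ell+|u|)|\bar a|\le CA$. Therefore
\[
\cF^{k+1}-\cF^k+ch\|\nabla a^{k+1}\|^2\le Ch(A_k^3+A_{k+1}^3).
\]
The second integral in $\cF^k$ is $O(A_k^{3/2})$, so $cA_k^2-C\le\cF^k\le CA_k^2$. Let $Z=\max_{1\le k\le n+1}t_k^{1/2}A_k$. Multiplying by $t_k$, summing over $1\le k<m$ and using~\eqref{B1}, we get
\[
t_{m-1}A_m^2+\sum_{k<m}ht_k\|\nabla a^{k+1}\|^2\le C+CZ .
\]
For $m\ge2$ we have $t_m\le2t_{m-1}$. The first level is covered by the bounds
\begin{equation}\label{crude}
h^{1/2}A_k+h\|\nabla a^k\|\le C,\qquad1\le k\le n+1,
\end{equation}
which follow from~\eqref{B1} and the definition of $a^k$. Hence $Z^2\le C+CZ$, and~\eqref{B2} follows.

\step{Step 5: End of the induction.} Theorem~\ref{thm:steady} and~\eqref{S2} give $[u^k]_{LL}\le C(1+\|a^k\|_4)$ for $k\ge1$. Moreover $\|a^k\|_4\le C\|a^k\|^{1/4}\|\nabla a^k\|^{3/4}$. By H\"older's inequality, \eqref{B1} and~\eqref{B2},
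\[
\sum_{k\ge1}h\|a^k\|_4\le C\Big(\sum_{k\ge1}ht_k^{-3/4}\Big)^{1/2}\le CT^{1/8}.
\]
So $\Theta_{n+1}\le C(T+T^{1/8})+h^{3/4}$. In case (A) this is at most $1$ for small $T$ and $h$. In case (B), \eqref{ind} at level $n+1$ follows from~\eqref{B1} for small $h$.

In both cases Step 1 and~\eqref{slow} now give $\|\tau^{n+1}\|_{C^\beta}\le Ch^{-1/4}$ for a fixed $\beta>0$. By~\eqref{S2} and~\eqref{crude},
\[
h\|L^{n+1}\|_\infty\le Ch\big(\|a^{n+1}\|_4+h^{-1/4}\big)\le Ch^{1/8}.
\]
This is~\eqref{cfl} at level $n+1$ for small $h$.

\step{Step 6: Proof of~\eqref{B3}.} Let $y=y_k+y_{k+1}$. Using~\eqref{P2}, \eqref{2d} and $\|\bar a\|_4^2\le CA\|\nabla\bar a\|$, we bound the right-hand side of~\eqref{D2} by $Ch(y^{1/2}A\|\nabla\bar a\|+yA)$. Hence, with constants independent of $u_0$,
\[
\cF^{k+1}-\cF^k+ch\|\nabla a^{k+1}\|^2\le ChyA^2,\qquad cA_k^2-Cy_k^2\le\cF^k\le C(A_k^2+y_k^2).
\]
Multiply by $t_k^2$ and sum over $k\ge1$. The resulting sums $\sum ht_k(A_k^2+y_k^2)$ and $\sum ht_k^2yA^2$ are bounded by~\eqref{B3a} and $\sum hy_k\le C_*$. At the first level, $t_1^2A_1^2\le C_*$ and $ht_1^2\|\nabla a^1\|^2\le Ch(y_0+y_1)\le C_*$. This proves~\eqref{B3}.
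\end{proof}

\section{Existence and regularity}

\subsection{Strong solutions}
\begin{theorem}\label{thm:exist}
Let $\rho_0,\mu_0,\alpha_0$ satisfy~\eqref{data}.
\begin{itemize}
\item[(a)] If $\mu_0$ is H\"older continuous and $u_0\in V$, there is a strong solution with weight $0$ on $[0,T]$, with $T>0$ as in \textup{(A)}.
\item[(b)] If $d=2$ and $\mu_0$ is constant, then for every $T$ and every $u_0\in H$ there is a strong solution with weight $\frac12$ on $[0,T]$. If $u_0\in V$, there is one with weight $0$.
\end{itemize}
\end{theorem}
\begin{proof}
Let first $u_0\in V$. We apply Lemma~\ref{lem:cpt} to the functions equal to level $n+1$ of the scheme on $(t_n,t_{n+1}]$. For $c=\rho,\mu,\alpha$, a change of variables, \eqref{JM} and~\eqref{B1} give
\begin{gather*}
\int c^{n+1}\varphi=\int c^n\varphi+h\int c^nu^n\cdot\nabla\varphi+O(h^2),\qquad\|c^{n+1}\|^2=\|c^n\|^2+O(h^2),\\
\int\rho^{n+1}\tilde u^n\cdot\phi=\int\rho^nu^n\cdot\phi+h\int\rho^nu^n\otimes u^n:\nabla\phi+O(h^2A_n^2).
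\end{gather*}
The errors sum to $O(h)$. Together with~\eqref{EL}, this proves (i) and (ii). The supports of the $\alpha_i^n$ have uniformly small diameter because the $X^n$ are uniformly H\"older continuous. So for smooth $\lambda$ with values in $\Lambda$,
\[
\int\alpha^n\lambda:Du^n\le\sum_i\Big|\int\alpha_i^nDu^n\Big|+o(1)=\int\tau^n:Du^n+o(1),
\]
and (iii) follows from~\eqref{D0}.

We obtain a weak solution with a uniformly H\"older continuous viscosity. The identity for $\tilde u^n$ also holds with $\rho$ replaced by $1$ and any $\phi\in C_c^\infty$. It shows that the weak limit of the $a^n$ is $a=\partial_tu+u\cdot\nabla u$. The bounds~\eqref{B1}--\eqref{B3} pass to the limit. Finally $\nabla u\in L^2(0,T;L^6)$, so $\partial_tu\in L^2(0,T;L^2)$.

For $u_0\in H$ in case (b), approximate $u_0$ in $H$ by elements of $V$ and apply Lemma~\ref{lem:cpt} to the corresponding solutions. The bounds~\eqref{B3} are uniform, and so is the bound $\|\nabla u\|_6\le C(1+\|a\|)$ given by~\eqref{frozen} and~\eqref{S1}. Hence the limit is strong with weight $\frac12$.
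\end{proof}

\subsection{The flow and the strain rate}
\begin{theorem}\label{thm:flow}
Consider a strong solution with weight $\kappa$ on $[0,T]$.
\begin{itemize}
\item[(a)] Integral curves of $u$ are unique. The flow $Y(t)$ is a homeomorphism of $\Ob$, and $Y(t)$ and $Y(t)^{-1}$ are H\"older continuous uniformly in $t$.
\item[(b)] If $\alpha_0$ is H\"older continuous, then $t^{1/2}Du\in L^2(0,T;L^\infty)$. If also $\kappa=0$, then $Du\in L^1(0,T;L^\infty)$ and $Y(t)$ is uniformly bi-Lipschitz.
\item[(c)] Let $\alpha_0$ be H\"older continuous, let $c$ be one of $\rho,\mu,\alpha$, and let $c_0\in W^{1,q}$ with $d<q\le\infty$. Then $c\in L^\infty(0,T;W^{1,q'})$ for all $q'<q$, and also for $q'=q$ if $\kappa=0$.
\end{itemize}
\end{theorem}
\begin{proof}
By~\eqref{frozen}, Theorem~\ref{thm:steady} applies at almost every time with $F=\rho(f-a)$. Let $g(t)=\|\nabla u'(t)\|_\infty$.

\step{Step 1: Time integrability.} We claim that
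\begin{equation}\label{g}
t^{1/2}g\in L^2(0,T),\qquad\|u(t)\|_\infty\le Ct^{-3/4}.
\end{equation}
If $\kappa=0$, this follows from $g\le C(1+\|a\|_4)$ and $\|u\|_\infty\le C(1+\|a\|)$. In this case we also have $a\in L^1(0,T;L^4)$, as in Step 5 above.

If $\kappa=\frac12$, then $d=2$, and the Gagliardo--Nirenberg inequality and~\eqref{S4} give $g^2\le C\|\nabla u'\|_4\|F\|_4$ and $\|\nabla u'\|_4^2\le C(1+\|\nabla u\|)\|F\|$. Hence
\[
tg^2\le Ct^{1/2}\|\nabla u'\|_4^2+Ct^{3/2}\|F\|_4^2\le C(1+\|\nabla u\|)\,t^{1/2}\|F\|+C+Ct^{1/2}\|a\|\;t\|\nabla a\|,
\]
which is integrable. Also $\|u\|_\infty\le C\|\nabla u\|_4\le Ct^{-3/4}$.

\step{Step 2: Proof of \textup{(a)}.} Integral curves exist on $[0,T]$ through every point, since $u$ is continuous in space and $\|u\|_\infty$ is integrable. Let $\delta(t)$ be the distance between two of them and $z=\log(eR/\delta)$. Then $|z'|\le g+Cz$ wherever $z$ is finite. By~\eqref{g}, for $s,t\in(0,T]$,
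\begin{equation}\label{z}
z(t)\le Cz(s)+C\sqrt{\log(T/\min(s,t))},\qquad|\delta(s)-\delta(0)|\le Cs^{1/4}.
\end{equation}
Fix $t>0$, and for a finite $\zeta\ge1$ let $s=\min(t,Te^{-4\zeta})$.
If $\zeta\le z(0)$, then $\delta(s)\le Ce^{-\zeta}$. So $\zeta-C\le z(s)\le Cz(t)+C\sqrt\zeta$, and $\zeta\le Cz(t)$.
If $\zeta\le z(t)$, then $\zeta\le Cz(s)$ in the same way. So $\delta(0)\le Ce^{-\zeta/C}$, and $\zeta\le Cz(0)$.
Thus $z(0)$ and $z(t)$ are comparable. This proves (a), and $Y$ is the flow of Section 3.

\step{Step 3: Proof of \textup{(b)}.} By (a), $\alpha(t)=\alpha_0\circ Y(t)^{-1}$ is uniformly H\"older continuous. Theorem~\ref{thm:steady} gives $\|Du\|_\infty\le g+C\log(e+\|a\|_4)$. Since $t\|a\|_4$ is integrable, the bounds on $Du$ follow from Step 1. By mollification in $\R^d$,
\begin{equation}\label{two}
|(u(x)-u(x'))\cdot(x-x')|\le\|Du\|_\infty|x-x'|^2 .
\end{equation}
So $|\delta'|\le\|Du\|_\infty\delta$, which gives the bi-Lipschitz bound when $\kappa=0$.

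\step{Step 4: Proof of \textup{(c)}.} For $\kappa=0$ this follows from (b). For $\kappa=\frac12$, extend $c_0$ to a compactly supported function in $W^{1,q}(\R^2)$. Transport it by a spatial mollification $u_\epsilon$ of $u$, with flow $Y_\epsilon$. Along trajectories $\frac{d}{dt}|\nabla c_\epsilon|^2=-2\nabla c_\epsilon\cdot Du_\epsilon\nabla c_\epsilon$, so
\[
|\nabla c_\epsilon(t)|\circ Y_\epsilon(t)\le|\nabla c_0|\,e^{W},\qquad W=\int_0^T|Du_\epsilon(t')|\circ Y_\epsilon(t')\,dt' .
\]
The part of $W$ coming from $(0,s)$ has $L^2$ norm at most $Cs^{1/2}$. By (b), the rest is at most $C\sqrt{\log(T/s)}$. So for all $s\in(0,T)$ the set $\{W>1+C\sqrt{\log(T/s)}\}$ has measure at most $Cs$. Hence $e^W$ is bounded in $L^p_{\rm loc}$ for every finite $p$, uniformly in $\epsilon$. We conclude by H\"older's inequality and by letting $\epsilon\to0$.
\end{proof}

\subsection{Return to rest}
Let $f$ be independent of time. We say that a symmetric trace-free field $\tau$ \emph{balances} a force $F$ if $\int\tau:D\phi=\int F\cdot\phi$ for all $\phi\in V$. Rest is a solution exactly when some $\tau$ with $|\tau|\le\alpha_0$ balances $\rho_0f$. We assume a strict form of this condition: there are $\eta>0$, $\alpha_\flat\in C(\Ob)$ and a field $\tau_\flat$ balancing $\rho_0f$ such that
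\begin{equation}\label{safe}
|\tau_\flat|+\eta\le\alpha_\flat\le\alpha_0 .
\end{equation}
For $f=0$ this just means that $\alpha_0$ has a positive lower bound. With gravity, it allows heavy fluid to lie above light fluid.

\begin{theorem}\label{thm:stop}
Assume~\eqref{data} and~\eqref{safe}, and let $\mu_0$ be H\"older continuous. For every $M$ there is $\epsilon>0$ with the following property. If $u_0\in V$, $\|\nabla u_0\|\le M$ and $\|u_0\|\le\epsilon$, there is a global strong solution with weight $0$, and $u(t)=0$ for $t\ge C\|u_0\|^{4/(d+4)}$.
\end{theorem}
\begin{proof}
Take the solution of Theorem~\ref{thm:exist}(a). Its lifespan and its bounds depend on $u_0$ only through $M$, and $|Y(t)-\id|\le C_Mt^{1/4}$ by~\eqref{g}. Approximating $\rho_0$ by continuous functions, we see that $\rho(t)\to\rho_0$ in $L^4$ as $t\to0$, uniformly in $u_0$. By~\eqref{S2}, $(\rho(t)-\rho_0)f$ is balanced by a field of size at most $C\|\rho(t)-\rho_0\|_4$. Also $\alpha(t)\ge\alpha_\flat\circ Y(t)^{-1}$.
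So there is $T'>0$, independent of $u_0$, such that for $t\le T'$ the force $\rho(t)f$ is balanced by a field $\tau_t$ with $|\tau_t|\le\alpha(t)-\eta/2$.

We now follow the usual energy argument for homogeneous fluids; see~\cite{DGG}. With $K=\frac12\int\rho|u|^2$, the energy equality gives
\[
K'+\mu_1\|\nabla u\|^2+\tfrac\eta2\|Du\|_1\le0\qquad\text{on }(0,T').
\]
Integrating $\partial_iu_i$ in $x_i$ shows that $\|u\|_1\le C\|Du\|_1$. Nash's inequality $\|u\|^{2+4/d}\le C\|\nabla u\|^2\|u\|_1^{4/d}$ then gives $K'\le-cK^{(d+2)/(d+4)}$. So $K$ vanishes at a time $t_*\le C\|u_0\|^{4/(d+4)}$, which is less than $T'$ for small $\epsilon$. After $t_*$ we continue the solution by $u=0$ and $\tau=\tau_{t_*}$.
\end{proof}

\section{Uniqueness analysis}

\subsection{Uniqueness among weak solutions}
\begin{theorem}\label{thm:unique}
Assume~\eqref{data} and $\mu_0,\alpha_0\in W^{1,q}(\Omega)$ with $q>d$. If there is a strong solution on $[0,T]$, then it is the only weak solution on $[0,T]$.

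In particular, if $d=2$, $\mu_0$ is constant and $\alpha_0\in W^{1,q}$ with $q>2$, then for every $u_0\in H$ there is exactly one global weak solution, and it satisfies the energy equality.
\end{theorem}
\begin{proof}
Let $(\rho_*,\mu_*,\alpha_*,v,\tau_*)$ be the strong solution, with acceleration $a$ and flow $Y$. Let $(\rho,\mu,\alpha,u,\tau)$ be a weak solution, with flow $X$. Set $w=u-v$, $b=f-a$ and
\[
Z(t)=\operatorname*{ess\,sup}_{s\le t}\|w(s)\|^2+\int_0^t\|\nabla w\|^2 .
\]

\step{Step 1: The relative energy.} In~\eqref{rel}, write $\partial_tv+u\cdot\nabla v=a+w\cdot\nabla v$ and subtract~\eqref{frozen} for $v$, tested with $w$. The plastic terms satisfy
\[
\alpha|Du|-\tau:Dv-\tau_*:Dw\ge(\alpha-\alpha_*)(|Du|-|Dv|)\ge-|\alpha-\alpha_*||Dw| .
\]
We obtain $Z(t)\le C\int_0^t(I_1+I_2+I_3)$, where
\begin{gather*}
I_1=\int|Dv||w|^2,\qquad I_2=\int\big(|\mu-\mu_*||Dv|+|\alpha-\alpha_*|\big)|Dw|,\qquad I_3=\Big|\int(\rho-\rho_*)\,b\cdot w\Big| .
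\end{gather*}
Let $t_0$ be the largest time such that $w=0$ almost everywhere on $(0,t_0)$, and suppose that $t_0<T$. The $I_j$ vanish before $t_0$. We write $o(1)$ for quantities that tend to zero as $t\downarrow t_0$, such as the $L^p(t_0,t)$ norm of a fixed function with $p<\infty$. It suffices to show that $\int_{t_0}^tI_j\le o(1)Z(t)$ for each $j$.

\step{Step 2: The distance between the flows.} Let $\xi=X-Y$. By~\eqref{two}, $\partial_t|\xi|\le\|Dv\|_\infty|\xi|+|w\circ X|$ along almost every trajectory. Theorem~\ref{thm:flow}(b) gives
\[
\exp\int_s^t\|Dv\|_\infty\le\exp\big(C\sqrt{\log(t/s)}\big)\le C(t/s)^{1/8}.
\]
Since $\|\xi(s)\|\le Cs$, we may apply Gronwall's lemma from time $s$ and let $s\to0$. We get
\begin{equation}\label{xi}
\|\xi(t)\|_r\le C\int_0^t(t/s)^{1/8}\|w(s)\|_r\,ds\le C\sqrt{tZ(t)},
\end{equation}
for $r\le6$ if $d=3$ and for $r<\infty$ if $d=2$.

\step{Step 3: The term $I_2$.} Fix $q'\in(d,q)$ and let $\frac1r=\frac12-\frac1{q'}$, so that~\eqref{xi} applies. For $c=\mu,\alpha$ we have $c\circ X=c_0=c_*\circ Y$. By~\eqref{comp} and Theorem~\ref{thm:flow}(c),
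\[
\|c-c_*\|=\|c_*\circ Y-c_*\circ X\|\le C\|\xi\|_r\le C\sqrt{tZ(t)} .
\]
As $t^{1/2}(1+\|Dv\|_\infty)$ is square integrable, $\int_{t_0}^tI_2\le o(1)Z(t)$.

\step{Step 4: The terms $I_1$ and $I_3$.} With $\psi=b\cdot w$ we have $I_3=|\int\rho_0(\psi\circ X-\psi\circ Y)|$. If $\kappa=0$, then $I_1\le\|Dv\|_\infty Z$, and by~\eqref{comp} and~\eqref{xi}
\[
I_3\le C\|\xi\|_6\|\psi\|_{W^{1,6/5}}\le CZ^{1/2}\,t^{1/2}\|b\|_{H^1}\|\nabla w\| .
\]
These bounds suffice, since $Dv\in L^1(0,T;L^\infty)$ and $t^{1/2}b\in L^2(0,T;H^1)$.

If $\kappa=\frac12$, then $d=2$ and $\|w\|_{L^4(0,t;L^4)}^2\le CZ(t)$. This handles $I_1\le\|\nabla v\|\|w\|_4^2$. By~\eqref{xi}, $t^{-1}\|\xi(t)\|_4\le C\int_0^1s^{-1/8}\|w(st)\|_4\,ds$. By Minkowski's inequality, the norm of $t^{-1}\xi$ in $L^4(0,t;L^4)$ is thus at most $CZ(t)^{1/2}$. Finally,
\[
I_3\le C\|\xi\|_4\|\psi\|_{W^{1,4/3}}\le C\|t^{-1}\xi\|_4\big(\|tb\|_{H^1}\|w\|_4+\|tb\|_4\|\nabla w\|\big).
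\]
Since $tb\in L^2(0,T;H^1)\cap L^4(0,T;L^4)$, H\"older's inequality gives $\int_{t_0}^tI_3\le o(1)Z(t)$.

Thus $Z$ vanishes beyond $t_0$, a contradiction. So $u=v$, and the transported coefficients agree as well. The last assertion follows from Theorem~\ref{thm:exist}(b) and Lemma~\ref{lem:rel}.
\end{proof}

\subsection{Loss of uniqueness below one derivative}\label{sec:counter}
When the density is constant, $I_3=0$ and the force drops out of the preceding proof. Taking $v=0$, we see that for $\mu_0,\alpha_0\in W^{1,q}$ and any force in $L^2(0,T;V')$, a fluid that can stay at rest must do so. This fails for H\"older continuous yield stresses.

\begin{theorem}\label{thm:counter}
Let $d=2$, $\rho_0=\mu_0=1$, $u_0=0$ and $0<\gamma<1$. There are $\alpha_0\in C^\gamma(\Ob)$ with $1\le\alpha_0\le3$, and $G\in L^\infty((0,1)\times\Omega)$, such that~\eqref{model} with $f=-\Div G$ has two solutions. One is the rest state, and the other has a nonzero velocity that is Lipschitz in space and time.
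\end{theorem}
\begin{proof}
Two overlapping discs will turn alternately. Each turn brings weaker material to the rim of the other disc and lets it make a larger turn. We assume that $\Omega\supset B(0,3)$; for a smaller disc only the constants change.

\step{Step 1: The yield stress.} Let $O_k=(0,0)$ for even $k$ and $O_k=(1,0)$ for odd $k$. Let $(r_k,\vartheta_k)$ be polar coordinates about $O_k$, with $\vartheta_k=0$ in the direction of $O_{k+1}$. Fix a smooth nonzero function $\chi$ with $0\le\chi\le1$, supported in $(0,\frac12)$. Let $\chi_k$ be the product of $\chi(\vartheta_k)$ with a fixed cutoff in $r_k$, equal to one near $[1,1.1]$ and supported in $(0.9,1.2)$. On the support of $\chi_k$ we have $r_{k+1}\le0.6$. With $h_k=\nu^{-k}$, set
\[
\alpha_0=2+\sum_{k\ge k_0}h_k^\gamma\chi_k\cos(r_k/h_k).
\]
We shall choose a small $\eta>0$, then a large $\nu$ with $\nu^{1-\gamma}>4$, and then a large $k_0$. This series of Weierstrass type belongs to $C^\gamma$, and $1\le\alpha_0\le3$.

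\step{Step 2: The moving solution.} Let $\omega_k$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[1.1,\infty)$. We require that $|\omega_k'|\le C/\eta$, and that $\omega_k'(r)\ne0$ only if $r/h_k$ is within $\eta$ of $2\pi\mathbb Z$. Let $\zeta_k\ge0$ be a rescaled bump of integral one supported in $J_k=(2^{-k-1},2^{-k})$. Set
\[
u=\sum_{k\ge k_0}h_{k-1}\,\zeta_k(t)\,\omega_k(r_k)\,(x-O_k)^\perp ,
\]
and let $\alpha$ be transported by $u$. On $J_k$, wherever $Du\ne0$, its direction $Du/|Du|$ is $n_k=-(e_r\otimes e_\vartheta+e_\vartheta\otimes e_r)/\sqrt2$. Let $\tau=\alpha n_k$ there and $\tau=0$ elsewhere. Let $G_0$ be the field that balances $\partial_tu+u\cdot\nabla u$, given by~\eqref{S2}. With $G=2Du+\tau+G_0$, the field $u$ is a Lipschitz solution of~\eqref{model}. On $J_k$,
\begin{equation}\label{small}
|G-\tau|\le C_\eta4^kh_{k-1}=o(h_k^\gamma)\qquad\text{as }k\to\infty .
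\end{equation}

\step{Step 3: The rim has been weakened.} Let $t\in J_k$ and $Du(t,x)\ne0$, and let $x_0$ be the initial position of the particle now at $x$. Then $|x-x_0|\le Ch_{k-1}$, and the terms of $\alpha_0$ whose index does not have the parity of $k$ vanish at both points.

The motion during $J_k$ preserves $r_k$, so $|r_k(x)-r_k(x_0)|\le Ch_k$. If $\chi_k(x)\ne0$, then during $J_{k+1}$ the particle turned rigidly by the angle $h_k$ about $O_{k+1}$. Earlier motions moved it by $O(h_{k+1})$. In that case
\[
|r_k(x)-r_k(x_0)|=h_k\big(\sin\vartheta_k(x)+O(\nu^{-1}+h_{k-1})\big).
\]
In $\alpha_0(x)-\alpha_0(x_0)$, the variation of the cutoff contributes $O(h_{k-1})$. The cosines with index $j<k$ contribute at most $C\sum_{j<k}h_j^{\gamma-1}h_k$, and those with $j>k$ at most $2\sum_{j>k}h_j^\gamma$. Both sums are small multiples of $h_k^\gamma$ when $\nu$ is large.

Let $g(\vartheta)=\chi(\vartheta)(1-\cos(\sin\vartheta))$, and let $\bar g>0$ be its mean over the circle. Since $r_k(x)/h_k$ is within $\eta$ of $2\pi\mathbb Z$, we can choose $\eta$, $\nu$ and $k_0$ so that
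\begin{equation}\label{gain}
\alpha_0(x)-\alpha(t,x)\ge h_k^\gamma\big(g(\vartheta_k(x))-\bar g/2\big).
\end{equation}

\step{Step 4: The rest state.} Let $B$ be periodic with $\sqrt2B'=\bar g-g$. Let $\psi_k$ be a smooth function, depending only on the parity of $k$, that equals $r_k^2B(\vartheta_k)$ near $\{1\le r_k\le1.1\}$. The trace-free part $\sigma_k$ of $\nabla^2\psi_k$ balances the zero force, and $\sigma_k:n_k=g-\bar g$ on this annulus.

On $J_k$ let $\tau_0=G+h_k^\gamma\sigma_k$, and let $\tau_0=G=0$ for $t>2^{-k_0}$. Then $\tau_0$ balances $f$. Where $Du=0$, \eqref{small} gives $|\tau_0|\le1\le\alpha_0$. Elsewhere, by~\eqref{small} and~\eqref{gain},
\[
|\tau_0|\le\alpha+h_k^\gamma(g-\bar g)+o(h_k^\gamma)\le\alpha_0-h_k^\gamma\bar g/2+o(h_k^\gamma)\le\alpha_0
\]
for large $k_0$. So rest is also a solution.
\end{proof}

\section{Convergence of the bi-projection scheme}
Let $\mu_0=\hat\mu(\rho_0)$ and $\alpha_0=\hat\alpha(\rho_0)$, where $\hat\mu:[\rho_1,\rho_2]\to[\mu_1,\mu_2]$ and $\hat\alpha:[\rho_1,\rho_2]\to[0,\alpha_2]$ are continuous. Let $\dt=T/N$ and $r,\theta>0$, and let $\PP_\Lambda$ be the projection onto $\Lambda$. In this section the superscripts refer to the scheme of~\cite{CCD}. With $\mu^n=\hat\mu(\rho^n)$ and $\alpha^n=\hat\alpha(\rho^n)$, it reads
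\begin{equation}\label{bip}
\begin{cases}
\rho^{n+1}-\rho^n+\dt\,\hat u^n\cdot\nabla\rho^{n+1}=0,\\[2pt]
\dfrac{\rho^{n+1}u^{n+1}-\rho^nu^n}{\dt}+\Div(\rho^{n+1}u^{n+1}\otimes\hat u^n)+\nabla(p^n+q^n)\\
\hspace{3cm}=\Div(2\mu^{n+1}Du^{n+1}+\alpha^{n+1}\Sigma^{n+1})+\rho^{n+1}f^{n+1},\\[2pt]
\Sigma^{n+1}=\PP_\Lambda\big(\Sigma^{n+1}+r\alpha^{n+1}Du^{n+1}+\theta(\Sigma^n-\Sigma^{n+1})\big),\\[2pt]
\hat u^{n+1}=\PP u^{n+1}=u^{n+1}-\frac{\dt}{\rho_1}\nabla q^{n+1},\qquad p^{n+1}=p^n+q^{n+1},
\end{cases}
\end{equation}
with $u^{n+1}\in H^1_0$. By the first line, this conservative form of the momentum equation is the same as the skew-symmetric form in~\cite{CCD}.

We start from $\rho^0=\rho_0$, $q^0=0$, a fixed $p^0\in H^1$, any $\Sigma^0$ with values in $\Lambda$, and $u^0=\hat u^0\in V$ tending to $u_0$ in $L^2$.
By~\cite[Section 4.2]{CCD}, whose arguments are unaffected by the dimension and the force, the scheme is solvable with $\rho_1\le\rho^n\le\rho_2$ and $\|\rho^{n+1}\|\le\|\rho^n\|$.
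We identify the discrete solution with the function equal to level $n+1$ on $(t_n,t_{n+1}]$. For homogeneous Newtonian fluids, results of the following kind can be found in~\cite{GHLM,We}.

\begin{theorem}\label{thm:scheme}
Assume~\eqref{data} and $u_0\in H$. Let $\dt\to0$ with $\theta\dt/r\to0$, for instance with $r$ and $\theta$ fixed. Then a subsequence of the discrete densities and velocities converges in $L^2(0,T;L^2)$ to a weak solution.
If Theorem~\ref{thm:unique} applies on $[0,T]$, the whole sequence converges to the strong solution, and the velocity converges in $L^2(0,T';H^1)$ for all $T'<T$.
\end{theorem}
\begin{proof}
Let $g^n=u^n-\hat u^n$ and $\pi^n=\dt\,\nabla p^n/\rho_1$, so that $\pi^{n+1}=\pi^n+g^{n+1}$. As in the stability proof of~\cite{CCD}, we test the momentum equation with $2\dt\,u^{n+1}$. The inertial terms give
\[
\int\big[\rho^{n+1}|u^{n+1}|^2-\rho^n|u^n|^2+\rho^n|u^{n+1}-u^n|^2\big].
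\]
The pressure term is
\[
2\rho_1\int(\pi^n+g^n)\cdot g^{n+1}=\rho_1\big(\|\pi^{n+1}\|^2-\|\pi^n\|^2+\|g^n\|^2-\|g^{n+1}-g^n\|^2\big).
\]
We have $\|u^{n+1}-u^n\|^2=\|\hat u^{n+1}-\hat u^n\|^2+\|g^{n+1}-g^n\|^2$. So $\mathcal K^n=\frac12\int\rho^n|u^n|^2+\frac{\rho_1}2\|\pi^n\|^2$ satisfies
\begin{multline}\label{bipE}
\mathcal K^{n+1}-\mathcal K^n+\frac{\rho_1}2\big(\|\hat u^{n+1}-\hat u^n\|^2+\|g^n\|^2\big)\\
+\dt\int(2\mu^{n+1}Du^{n+1}+\alpha^{n+1}\Sigma^{n+1}):Du^{n+1}\le\dt\int\rho^{n+1}f^{n+1}\cdot u^{n+1}.
\end{multline}
Let $\lambda$ be smooth with values in $\Lambda$, and $\lambda^n=\lambda(t_n)$. The variational characterization of $\PP_\Lambda$ gives
\[
\alpha^{n+1}(\Sigma^{n+1}-\lambda^{n+1}):Du^{n+1}\ge\frac\theta r(\Sigma^{n+1}-\Sigma^n):(\Sigma^{n+1}-\lambda^{n+1}).
\]
By summation by parts, the partial sums of the right-hand side are at least $-\frac\theta r(3+T\|\partial_t\lambda\|_\infty)$. So we may replace $\Sigma^{n+1}$ by $\lambda^{n+1}$ in the sum of the inequalities~\eqref{bipE}, with an error $O(\theta\dt/r)$.

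For $\lambda=0$ this bounds the velocity in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$. It also shows that $g^{n+1}$ and $u^{n+1}-\hat u^n$ are $O(\dt^{1/2})$ in $L^2(0,T;L^2)$. For general $\lambda$ it gives hypothesis (iii) of Lemma~\ref{lem:cpt}. Hypotheses (i) and (ii) follow by summing the first two equations of~\eqref{bip} against a test function and replacing $\hat u^n$ by $u^{n+1}$; the pressure does not appear.
Lemma~\ref{lem:cpt} gives the first assertion. The second follows from uniqueness and the energy equality.
\end{proof}

\section{Conclusion}
The Bingham model with transported coefficients has a unique solution when the density is bounded above and below and the viscosity and the yield stress lie in $W^{1,q}$, $q>d$. This holds for a short time when $u_0\in V$. It holds for all time near a rest state strictly below yield, and in dimension two with constant viscosity. The bi-projection scheme converges to this solution. No derivative of the plastic stress or of the pressure is needed, and a bound on the strain rate replaces the Lipschitz bound of the Newtonian theory.

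Several questions are not settled here. For a discontinuous yield stress we prove existence and persistence of the topology, but not uniqueness; Theorem~\ref{thm:counter} uses a rough force and does not decide the case of gravity. For a discontinuous viscosity, Theorem~\ref{thm:scheme} gives only weak solutions. We do not know whether the vorticity is bounded. We also do not establish the time regularity assumed in~\cite{CCD}, and Theorem~\ref{thm:scheme} gives no rate of convergence.

\end{document}
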